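\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lh}{\widehat{\mathcal{L}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trans}{^{\top}}

\begin{document}

\title{Long time asymptotics for fully nonlinear Bellman equations:\\ a proof by explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cosso, Fuhrman and Pham used backward SDEs with constrained jumps to show that the solution of a dissipative, possibly degenerate, Bellman equation with recursive generator stays within $C(1+|x|)$ of $\lambda t+\phi(x)$, where $(\lambda,\phi)$ solves the ergodic equation. We give a short analytic proof. It rests on one explicit barrier, a convex combination of $\sqrt{1+|x|^2}$ and a constant, whose weight solves a scalar linear ODE. A second barrier shows that the long run average converges even without their strict monotonicity assumption.
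\end{abstract}

\noindent{\bf MSC Classification}: 35B40, 49L25, 93E20.

\smallskip
\noindent{\bf Keywords}: Bellman equation, ergodic problem, dissipativity, viscosity solution, barrier.

\section{Introduction}

The object of this note is the equation
\begin{equation}\label{P}
\partial_t v-\sup_{a\in A}\Big[\Lc^a v+f\Big(x,a,\frac{v}{1+t}\Big)\Big]=0\qquad\text{on }(0,\infty)\times\R^d,
\end{equation}
with a Lipschitz initial datum $v(0,\cdot)=h$, where
\[
\Lc^a v=b(x,a)\cdot D_xv+\tfrac12\tr\big(\sigma\sigma\trans(x,a)D_x^2v\big)
\]
and $\sigma$ may be degenerate. If $f=f(x,a,y)$ is independent of $y$, then $v$ is the value function of a stochastic control problem with horizon $t$. The dependence on $y$ allows for recursive criteria. The growth rate of $v$ is governed by the ergodic Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{E}
\lambda-\sup_{a\in A}\big[\Lc^a\phi+f(x,a,\lambda)\big]=0\qquad\text{on }\R^d.
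\end{equation}

Under dissipativity and monotonicity conditions, Cosso, Fuhrman and Pham \cite{CFP} showed that \eqref{E} has a solution $(\lambda,\phi)$ with $\phi$ Lipschitz. Their main theorem \cite[Theorem 5.1]{CFP} states that every such solution satisfies
\begin{equation}\label{bound}
|v(t,x)-\lambda t-\phi(x)|\le C(1+|x|),\qquad t\ge0,\ x\in\R^d,
\end{equation}
and therefore
\begin{equation}\label{limit}
\frac{v(t,\cdot)}{t}\longrightarrow\lambda\qquad\text{locally uniformly, as }t\to\infty.
\end{equation}
Their proof randomizes the control and, following \cite{KP}, represents $v$ and $\phi$ as minimal solutions of backward SDEs with constrained jumps. The difference is then estimated through two further constrained equations, a penalization and a duality formula.

In periodic problems, bounds like \eqref{bound} follow by comparing $v$ with $\lambda t+\phi\pm C$; see \cite{LPV,AL,BS} for this theory. In the whole space, Lyapunov functions take the place of compactness, as in Fujita, Ishii and Loreti \cite{FIL}, Bardi and Cesaroni \cite{BC}, and Chasseigne, Ley and Nguyen \cite{CLN}. Time-dependent barriers built on an unbounded ergodic solution appear, for a different equation, in \cite{BQR}. When $f$ is independent of $y$, one can obtain \eqref{bound} by representing $v$ and $\lambda t+\phi$ as value functions with the same running gain and subtracting. This is done in \cite[Remark 5.2]{CFP}, and for games by Li, Li, Li and Zhao \cite[Theorem 3.2]{LLLZ}. For general $f$ the running gains no longer cancel, and we know of no proof other than that of \cite{CFP}.

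We show that the periodic argument survives once the constant $C$ is replaced by the right function $\psi(t,x)$. The obstacle is that $\lambda t+\phi$ solves \eqref{P} only up to an error of order $(1+|x|)/(1+t)$, which is neither bounded in $x$ nor integrable in $t$. Dissipativity gives $\Lc^aV\le\gamma(M-V)$ for $V=\sqrt{1+|x|^2}$ and some constant $M$. If $f$ decreases in $y$ at rate $\kappa$, the error is absorbed by
\[
\psi=K\big(\theta V+(1-\theta)M\big),\qquad \theta'=-\gamma\theta+\frac{\kappa}{1+t}(1-\theta),\quad\theta(0)=1.
\]
Since $\theta$ stays in $[0,1]$, \eqref{bound} follows with no further estimate. A second choice of $\psi$ gives \eqref{limit} when $f$ is only nonincreasing in $y$, a case not covered by \cite[Theorem 5.1]{CFP}. These two barriers are our contribution. The other arguments are standard viscosity techniques \cite{CIL}, written out for completeness.

Section 2 lists the assumptions and derives the Lyapunov estimates, and Section 3 deduces a comparison principle from them. Section 4 recovers the existence of $(\lambda,\phi)$. The main theorem is proved in Section 5, and $v$ is constructed in the Appendix. Given $v$ and $(\lambda,\phi)$, the whole proof consists of Lemma \ref{lyap}, Proposition \ref{comp}(i) and Section \ref{mainsec}, and the only result it quotes is the Crandall--Ishii lemma.

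\section{Dissipativity properties}

\subsection{Notations and assumptions}

The control set $A$ is a nonempty compact subset of $\R^q$. The coefficients $b$ and $\sigma$ take values in $\R^d$ and $\R^{d\times d}$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. We keep the labels of \cite{CFP}.

\begin{itemize}
\item[\bf(H1)] $b$ and $\sigma$ are Lipschitz on $\R^d\times A$, and for some $\gamma>0$ and all $x,x',a$,
\[
(x-x')\cdot\big(b(x,a)-b(x',a)\big)+\tfrac12\|\sigma(x,a)-\sigma(x',a)\|^2\le-\gamma|x-x'|^2 .
\]
\item[\bf(H2)] $f$ is Lipschitz on $\R^d\times A\times\R$ with constant $L_2>0$, and nonincreasing in $y$.
\item[\bf(H3)] Either $f$ is independent of $y$, in which case we set $\kappa=0$, or there is $\kappa>0$ with
\[
f(x,a,y)-f(x,a,y')\le-\kappa(y-y')\qquad\text{for all $x$, $a$ and }y\ge y'.
\]
\end{itemize}
{\bf(H1)} and {\bf(H2)} are in force throughout. The conditions {\bf(H$A$)} and {\bf(H$\vartheta$)} of \cite{CFP}, which serve the randomization, are not needed.

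Solutions are understood in the viscosity sense. Subsolutions are upper semicontinuous and supersolutions are lower semicontinuous, up to $t=0$ in the case of \eqref{P}. We say that $u(t,x)$ has \emph{linear growth} if $|u(t,x)|/(1+|x|)$ is bounded on $[0,T]\times\R^d$ for each $T$.

\subsection{Lyapunov estimates}

For $\delta>0$ put $\rho_\delta(x)=\sqrt{\delta^2+|x|^2}$, and let $V=\rho_1$. For functions $\Psi(x,x')$ on $\R^{2d}$ define
\[
\Lh^a\Psi=b(x,a)\cdot D_x\Psi+b(x',a)\cdot D_{x'}\Psi+\tfrac12\tr\big(\Sigma\Sigma\trans D^2\Psi\big),
\qquad \Sigma=\begin{pmatrix}\sigma(x,a)\\ \sigma(x',a)\end{pmatrix}.
\]
If $g$ is smooth and positive, then $\Lc^a(g^2)=2g\Lc^ag+|\sigma\trans D_xg|^2$. Hence
\begin{equation}\label{chain}
\Lc^ag\le\frac{\Lc^a(g^2)}{2g},
\end{equation}
and the same holds for $\Lh^a$.

\begin{Lemma}\label{lyap}
There are constants $M,m>0$ such that, for all $a\in A$ and $\delta>0$,
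\[
\Lc^aV\le\gamma(M-V),\qquad \Lc^a(V^2)\le m,\qquad \Lh^a\big[\rho_\delta(x-x')\big]\le\gamma\big(\delta-|x-x'|\big).
\]
\end{Lemma}

\begin{proof}
Apply {\bf(H1)} with $x'=0$. Since $b(0,\cdot)$ and $\sigma(0,\cdot)$ are bounded and $\sigma$ is Lipschitz,
\begin{equation}\label{V2}
\tfrac12\Lc^a(V^2)=x\cdot b(x,a)+\tfrac12\|\sigma(x,a)\|^2\le-\gamma|x|^2+C(1+|x|)\le\gamma V(M-V)
\end{equation}
for $M$ large. This gives the first bound by \eqref{chain}, and the second with $m=\gamma M^2/2$.

For $g=\rho_\delta(x-x')$ and $r=|x-x'|$, {\bf(H1)} says exactly that $\frac12\Lh^a(g^2)\le-\gamma r^2$. As $g\le r+\delta$, we get $\Lh^ag\le-\gamma r^2/(r+\delta)\le\gamma(\delta-r)$.
\end{proof}

\section{Comparison principle}

One doubling of variables gives both comparison and a Lipschitz bound. It also applies to the discounted equation
\begin{equation}\label{D}
\beta u-\sup_{a\in A}\big[\Lc^au+f(x,a,\beta u)\big]=0\qquad\text{on }\R^d,\qquad\beta>0,
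\end{equation}
which is used only in Section 4.

We recall the Crandall--Ishii lemma \cite[Theorems 3.2 and 8.3]{CIL}. Let $u$ be a subsolution and $\bar u$ a supersolution of \eqref{P}, and let $\Psi$ and $k$ be smooth. Suppose that $u(t,x)-\bar u(t,x')-\Psi(x,x')-k(t)$ has a local maximum at a point $(t,x,x')$ with $t>0$. Then, for each $\eta>0$, there are $p,p'\in\R$ and symmetric matrices $X,X'$ such that $(p,D_x\Psi,X)$ is in the closed parabolic superjet of $u$ at $(t,x)$, $(p',-D_{x'}\Psi,X')$ is in the closed parabolic subjet of $\bar u$ at $(t,x')$, and
\[
p-p'=k'(t),\qquad \begin{pmatrix}X&0\\0&-X'\end{pmatrix}\le D^2\Psi+\eta(D^2\Psi)^2 .
\]
The same statement without $t,k,p,p'$ holds for \eqref{D}.

Taking the trace of the matrix inequality against $\Sigma\Sigma\trans$ gives, uniformly in $a$,
\[
\tr\big(\sigma\sigma\trans(x,a)X\big)-\tr\big(\sigma\sigma\trans(x',a)X'\big)\le\tr\big(\Sigma\Sigma\trans D^2\Psi\big)+O(\eta).
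\]
Subtracting the two viscosity inequalities and letting $\eta\to0$, we find at the maximum point
\begin{equation}\label{CI}
k'(t)\le\sup_{a\in A}\big[\Lh^a\Psi+f(x,a,y)-f(x',a,y')\big],\qquad y=\frac{u(t,x)}{1+t},\quad y'=\frac{\bar u(t,x')}{1+t}.
\end{equation}
For \eqref{D} the same inequality holds with $y=\beta u(x)$, $y'=\beta\bar u(x')$, and $y-y'$ in place of $k'(t)$.

\begin{Proposition}\label{comp}
Let $N\ge L_2/\gamma$.
\begin{itemize}
\item[\rm(i)] Let $u$ and $\bar u$ be a subsolution and a supersolution of \eqref{P} with linear growth. If $u(0,\cdot)\le h\le\bar u(0,\cdot)$ and $h$ is $N$-Lipschitz, then $u(t,x)-\bar u(t,x')\le N|x-x'|$ for all $t,x,x'$. In particular $u\le\bar u$.
\item[\rm(ii)] Let $u$ and $\bar u$ be a subsolution and a supersolution of \eqref{D} with linear growth. Then $u(x)-\bar u(x')\le N|x-x'|$ for all $x,x'$.
\end{itemize}
\end{Proposition}

\begin{proof}
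Put $\Psi=N\rho_\delta(x-x')+\delta V(x)^2+\delta V(x')^2$ and $c=N\gamma+2m$. By Lemma \ref{lyap} and {\bf(H2)}, whenever $y\ge y'$,
\begin{equation}\label{small}
\Lh^a\Psi+f(x,a,y)-f(x',a,y')\le c\delta+(L_2-N\gamma)|x-x'|\le c\delta .
\end{equation}

(i) Fix $T>0$ and let $k(t)=c\delta t+\delta/(T-t)$. Suppose that $u(t,x)-\bar u(t,x')-\Psi-k(t)$ is positive somewhere on $[0,T)\times\R^{2d}$. Since $\Psi$ grows quadratically and $k$ blows up at $T$, this function attains its maximum. At that point $u(t,x)>\bar u(t,x')$, and $t>0$ because $\Psi\ge N|x-x'|$. Then \eqref{CI} and \eqref{small} give $k'(t)\le c\delta$, which is false. Hence $u(t,x)-\bar u(t,x')\le\Psi+k(t)$ for all $t<T$, and we let $\delta\to0$.

(ii) In the same way, a positive maximum of $u(x)-\bar u(x')-\Psi-c\delta/\beta$ would give $c\delta<y-y'\le c\delta$. So this function is nonpositive, and we let $\delta\to0$.
\end{proof}

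\section{Ergodic HJB equation}

The next statement is \cite[Theorem 4.1]{CFP}. As there, we use the vanishing discount method of \cite{LPV}, but we solve \eqref{D} by Ishii's version of Perron's method (\cite{I}, \cite[Section 4]{CIL}). For \eqref{P} or \eqref{D} it reads as follows. Given a continuous subsolution $g^-$ and a continuous supersolution $g^+\ge g^-$, there is a function $u$ between them whose upper semicontinuous envelope $u^*$ is a subsolution and whose lower semicontinuous envelope $u_*$ is a supersolution.

\begin{Theorem}\label{erg}
Under {\bf(H1)} and {\bf(H2)}, equation \eqref{E} has a solution $(\lambda,\phi)$ such that $\phi$ is Lipschitz with constant $L_2/\gamma$.
\end{Theorem}

\begin{proof}
Choose $K_0$ with $|f(x,a,0)|\le K_0V(x)$, and let $g=K_0(V/\gamma+M/\beta)$. By Lemma \ref{lyap} and {\bf(H2)},
\[
\beta g-\Lc^ag\ge K_0V\ge\pm f(x,a,\pm\beta g).
\]
Thus $g$ is a supersolution and $-g$ a subsolution of \eqref{D}. Let $v^\beta$ be the function between them given by Perron's method. Proposition \ref{comp}(ii), applied to its two envelopes, shows that $v^\beta$ is an $(L_2/\gamma)$-Lipschitz solution of \eqref{D}.

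The numbers $\lambda_\beta=\beta v^\beta(0)$ are bounded for $\beta\le1$, and $\phi^\beta=v^\beta-v^\beta(0)$ solves
\[
\lambda_\beta+\beta\phi^\beta-\sup_{a\in A}\big[\Lc^a\phi^\beta+f(x,a,\lambda_\beta+\beta\phi^\beta)\big]=0 .
\]
By the Arzel\`a--Ascoli theorem, $(\lambda_\beta,\phi^\beta)$ converges locally uniformly to some $(\lambda,\phi)$ along a sequence $\beta\to0$. Viscosity solutions are stable under locally uniform convergence of the solutions and of the equations \cite[Section 6]{CIL}, so $(\lambda,\phi)$ solves \eqref{E}.
\end{proof}

\section{Convergence of solutions}

\subsection{The parabolic equation}

\begin{Proposition}\label{wp}
Let $h$ be $N$-Lipschitz, with $N\ge L_2/\gamma$. Then \eqref{P} has exactly one continuous solution $v$ with linear growth and $v(0,\cdot)=h$. It is $N$-Lipschitz in $x$.
\end{Proposition}

Uniqueness and the Lipschitz bound follow from Proposition \ref{comp}(i), and existence is proved in the Appendix. A uniformly continuous function has linear growth, so $v$ is the solution studied in \cite{CFP}.

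\subsection{The main theorem: proof of (\ref{bound}) and (\ref{limit})}\label{mainsec}

\begin{Theorem}\label{main}
Assume {\bf(H1)} and {\bf(H2)}. Let $(\lambda,\phi)$ be any solution of \eqref{E} with $\phi$ Lipschitz, or merely continuous with linear growth, and set $w(t,x)=v(t,x)-\lambda t-\phi(x)$. There is a constant $C$ such that, for all $t\ge0$ and $x\in\R^d$:
\begin{itemize}
\item[\rm(i)] $|w(t,x)|\le C(1+|x|)$ if {\bf(H3)} holds;
\item[\rm(ii)] $|w(t,x)|\le C(1+|x|+\sqrt t\,)$ in any case.
\end{itemize}
In particular \eqref{limit} holds, and $\lambda$ is the same for all such solutions.
\end{Theorem}

\begin{proof}
\emph{Step 1. Barriers.} Given a smooth function $\psi\ge0$ on $[0,\infty)\times\R^d$ with linear growth, put $u^\pm=\lambda t+\phi\pm\psi$ and
\[
\Delta^\pm=\pm\Big[f\Big(x,a,\frac{u^\pm}{1+t}\Big)-f(x,a,\lambda)\Big],
\qquad\text{noting that}\quad \frac{u^\pm}{1+t}=\lambda+\frac{\phi-\lambda\pm\psi}{1+t}.
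\]
We claim that $|w|\le\psi$ provided that, for all $a\in A$ and both signs,
\begin{equation}\label{barrier}
\psi(0,\cdot)\ge|h-\phi|\qquad\text{and}\qquad\partial_t\psi-\Lc^a\psi\ge\Delta^\pm .
\end{equation}
Let $\chi$ be a test function such that $u^+-\chi$ has a local minimum at $(t,x)$, with $t>0$. Then $\partial_t\chi=\lambda+\partial_t\psi$ at that point, and $\phi-(\chi-\psi)(t,\cdot)$ has a local minimum at $x$. Since $\phi$ is a supersolution of \eqref{E},
\[
\partial_t\chi\ge\sup_{a\in A}\big[\Lc^a\chi+(\partial_t\psi-\Lc^a\psi)+f(x,a,\lambda)\big]
\ge\sup_{a\in A}\Big[\Lc^a\chi+f\Big(x,a,\frac{u^+}{1+t}\Big)\Big].
\]
At a local maximum of $u^--\chi$, we test $\phi$ with $(\chi+\psi)(t,\cdot)$ and find likewise
\[
\partial_t\chi\le\sup_{a\in A}\big[\Lc^a\chi-(\partial_t\psi-\Lc^a\psi)+f(x,a,\lambda)\big]
\le\sup_{a\in A}\Big[\Lc^a\chi+f\Big(x,a,\frac{u^-}{1+t}\Big)\Big].
\]
So $u^+$ is a supersolution and $u^-$ a subsolution of \eqref{P}, with $u^-(0,\cdot)\le h\le u^+(0,\cdot)$. Proposition \ref{comp}(i) gives $u^-\le v\le u^+$, which is the claim.

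\medskip
\noindent\emph{Step 2. Proof of} (i). Choose $K$ so that $|h-\phi|\le KV$ and, if $\kappa>0$, so that $L_2|\phi-\lambda|\le\kappa KV$ as well. For every $\psi\ge0$ we then have
\begin{equation}\label{defect}
\Delta^\pm\le\frac{\kappa}{1+t}\,(KV-\psi).
\end{equation}
Indeed, both sides vanish if $\kappa=0$. If $\kappa>0$, add and subtract $f\big(x,a,\lambda\pm\frac{\psi}{1+t}\big)$ in the definition of $\Delta^\pm$. Then {\bf(H2)} and {\bf(H3)} give $(1+t)\Delta^\pm\le L_2|\phi-\lambda|-\kappa\psi$.

Now take
\[
\psi(t,x)=K\big(\theta(t)V(x)+(1-\theta(t))M\big),\qquad
\theta'+\gamma\theta=\frac{\kappa}{1+t}(1-\theta),\quad\theta(0)=1 .
\]
The constants $0$ and $1$ are a subsolution and a supersolution of this linear ODE, so $0\le\theta\le1$. We have $\psi(0,\cdot)=KV$ and, by Lemma \ref{lyap},
\[
\partial_t\psi-\Lc^a\psi\ \ge\ K(\theta'+\gamma\theta)(V-M)\ =\ \frac{\kappa}{1+t}\,K(1-\theta)(V-M)\ =\ \frac{\kappa}{1+t}\,(KV-\psi).
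\]
Together with \eqref{defect}, this proves \eqref{barrier}. Hence $|w|\le\psi\le K\max(V,M)$.

\medskip
\noindent\emph{Step 3. Proof of} (ii). Choose $K>0$ so that $|h-\phi|\le KV$ and $|\phi-\lambda|\le KV$, and take
\[
\psi(t,x)=K\sqrt{V(x)^2+mt}.
\]
Since $\psi\ge|\phi-\lambda|$ and $f$ is nonincreasing in $y$, we have $\Delta^\pm\le0$. By \eqref{chain} and Lemma \ref{lyap}, $\Lc^a\psi\le K^2m/(2\psi)=\partial_t\psi$. So \eqref{barrier} holds and $|w|\le\psi$.

Dividing by $t$ yields \eqref{limit}, which determines $\lambda$.
\end{proof}

The following remarks are not used in the proof.

\begin{Remark}
It is essential that both terms in \eqref{defect} carry the factor $1/(1+t)$. In the October 2014 version of \cite{CFP}, both steps of the proof of Theorem 5.1 omit this factor from the term containing $L_2$, so that their final estimates, as printed, grow with the horizon. Theorem \ref{main}(i) confirms the statement itself.
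\end{Remark}

\begin{Remark}
Assumption {\bf(H3)} cannot be dropped from (i). Take $d=1$, $b=-x$, $\sigma=\sqrt2$, $h(x)=x$ and $f=x+y^-$, where $y^-=\max(-y,0)$. Then $\lambda=0$ and $\phi(x)=x$ solve \eqref{E}. With $X^x$ the Ornstein--Uhlenbeck process started at $x$, the linear Feynman--Kac formula gives
\[
w(t,x)=\int_0^t\E\big[v(s,X^x_{t-s})^-\big]\,\frac{ds}{1+s}.
\]
By Proposition \ref{wp}, $v$ is $1$-Lipschitz in $x$. So the Lipschitz constant of $w(t,\cdot)$ is at most $\int_0^te^{s-t}(1+s)^{-1}ds$, which is below $1/2$ for $t\ge t_0$, say. Suppose that $w(\cdot,0)\le C$. Then $v(s,x)=x+w(s,x)\le-1$ for $s\ge t_0$ and $x\le-2C-2$. For $r\ge1$, the Gaussian variable $X^0_r$ lies in this half-line with probability bounded away from $0$. The formula then forces $w(t,0)\to\infty$, a contradiction. Thus $w(\cdot,0)$ is unbounded.

We do not treat the separate verification result \cite[Theorem 5.2]{CFP}, on the convergence of $w$ when $\phi$ is smooth. The example shows that this result also needs more than {\bf(H2)} on the dependence of $f$ on $y$.
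\end{Remark}

\appendix
\section*{Appendix. Existence in Proposition \ref{wp}}

Fix $z\in\R^d$ and $\delta>0$, and write $\rho=\rho_\delta(\cdot-z)$. The computation \eqref{V2}, with $z$ in place of $0$, gives $\Lc^a\rho\le\gamma(M_{z,\delta}-\rho)$ for some $M_{z,\delta}>0$. Define
\[
g^\pm_{z,\delta}(t,x)=h(z)\pm\big(N\rho(x)+C_{z,\delta}\,t\big),\qquad
C_{z,\delta}=N\gamma M_{z,\delta}+\sup_{a\in A}|f(z,a,0)|+L_2|h(z)| .
\]
Then $g^-_{z,\delta}\le h\le g^+_{z,\delta}$. By {\bf(H2)} and $N\gamma\ge L_2$,
\[
\pm\Big[\Lc^ag^\pm_{z,\delta}+f\Big(x,a,\frac{g^\pm_{z,\delta}}{1+t}\Big)\Big]
\le N\gamma(M_{z,\delta}-\rho)\pm f\Big(x,a,\frac{h(z)}{1+t}\Big)\le C_{z,\delta}.
\]
So $g^+_{z,\delta}$ is a supersolution and $g^-_{z,\delta}$ a subsolution of \eqref{P}.

The function $g^+=\inf_{z,\delta}g^+_{z,\delta}$ is $N$-Lipschitz in $x$, concave in $t$ and upper semicontinuous, and $g^+\ge h=g^+(0,\cdot)$. Hence it is continuous on $[0,\infty)\times\R^d$. A continuous infimum of supersolutions is a supersolution \cite[Lemma 4.2]{CIL}. Symmetrically, $g^-=\sup_{z,\delta}g^-_{z,\delta}$ is a continuous subsolution with $g^-\le h=g^-(0,\cdot)$. Both have linear growth.

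Perron's method yields a function $v$ between $g^-$ and $g^+$ whose envelopes $v^*$ and $v_*$ are a subsolution and a supersolution, both equal to $h$ at $t=0$. By Proposition \ref{comp}(i), $v^*\le v_*$, so $v$ is a continuous solution. \qed

\small
\begin{thebibliography}{99}

\bibitem{AL} Arisawa M. and P.-L. Lions (1998): ``On ergodic stochastic control'', {\it Comm. Partial Differential Equations}, {\bf 23}, 2187--2217.

\bibitem{BC} Bardi M. and A. Cesaroni (2016): ``Liouville properties and critical value of fully nonlinear elliptic operators'', {\it J. Differential Equations}, {\bf 261}; arXiv:1604.03859.

\bibitem{BQR} Barles G., Quaas A. and A. Rodr\'iguez (2020): ``Large-time behavior of unbounded solutions of viscous Hamilton-Jacobi equations in $\R^N$'', arXiv:2004.02445.

\bibitem{BS} Barles G. and P. E. Souganidis (2001): ``Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations'', {\it SIAM J. Math. Anal.}, {\bf 32}, 1311--1323.

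\bibitem{CLN} Chasseigne E., Ley O. and T. T. Nguyen (2017): ``A priori Lipschitz estimates for solutions of local and nonlocal Hamilton-Jacobi equations with Ornstein-Uhlenbeck operator'', arXiv:1705.00921.

\bibitem{CFP} Cosso A., Fuhrman M. and H. Pham (2016): ``Long time asymptotics for fully nonlinear Bellman equations: a Backward SDE approach'', {\it Stochastic Process. Appl.}, {\bf 126}; arXiv:1410.1125. Statement numbers refer to the arXiv version of October 2014.

\bibitem{CIL} Crandall M. G., Ishii H. and P.-L. Lions (1992): ``User's guide to viscosity solutions of second order partial differential equations'', {\it Bull. Amer. Math. Soc.}, {\bf 27}, 1--67.

\bibitem{FIL} Fujita Y., Ishii H. and P. Loreti (2006): ``Asymptotic solutions of viscous Hamilton-Jacobi equations with Ornstein-Uhlenbeck operator'', {\it Comm. Partial Differential Equations}, {\bf 31}, 827--848.

\bibitem{I} Ishii H. (1987): ``Perron's method for Hamilton-Jacobi equations'', {\it Duke Math. J.}, {\bf 55}, 369--384.

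\bibitem{KP} Kharroubi I. and H. Pham (2015): ``Feynman-Kac representation for Hamilton-Jacobi-Bellman IPDE'', {\it Ann. Probab.}, {\bf 43}, 1823--1865.

\bibitem{LLLZ} Li J., Li W., Li Y. and H. Zhao (2021): ``Value existence for zero-sum ergodic stochastic differential games'', arXiv:2106.15894.

\bibitem{LPV} Lions P.-L., Papanicolaou G. and S. R. S. Varadhan (1987): ``Homogenization of Hamilton-Jacobi equations'', unpublished manuscript.

\end{thebibliography}

\end{document}
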